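\documentclass{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\Qv}{Q^\varphi}
\newcommand{\dv}{D^\varphi}
\newcommand{\Rv}{R^\varphi_\eta}
\newcommand{\Pvp}{P_+^\varphi}
\newcommand{\dK}{\int_{-\infty}^{\infty}d\eta\,}
\newcommand{\alp}{\boldsymbol{\alpha}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Tr}{\tr_{\cz^4}}

\title[Boundedness of the Vacuum Corrections]{A Short Proof of the
  Self-Adjointness of the Renormalized One-Electron Hamiltonian of
  No-Photon Quantum Electrodynamics}
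\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hainzl and Siedentop showed that the four vacuum corrections in their
  renormalized one-electron Hamiltonian have form bound zero relative
  to the kinetic energy. We give a short and elementary proof, which
  shows that all four are bounded operators. It rests on one
  cancellation and one estimate of Hilbert-Schmidt kernels.
\end{abstract}

\maketitle

\section{Introduction\label{s1}}

A nucleus deforms the Dirac sea, and the deformed sea acts back on the
electrons nearby. Taken literally, the induced charge density is
infinite. Dirac \cite{Dirac} and Heisenberg \cite{Heisenberg} explained
which part of it should be discarded. Serber \cite{Serber} and Uehling
\cite{Uehling} computed what is left in first order, and Wichmann and
Kroll \cite{WK} studied the higher orders. On the mathematical side,
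Klaus and Scharf \cite{KS} proved for sufficiently regular potentials
$\varphi$ that the difference $\Qv$ of the perturbed and the free
spectral projection is a Hilbert-Schmidt operator.

Hainzl and Siedentop \cite{HS} collected the effect of the sea on one
electron, without a cut-off, in four terms: the Uehling potential $U$,
an exchange operator $X$, a third order potential $P_3$, and a
non-perturbative remainder $P_4$. Their main theorem says that all four
are infinitesimally form bounded. For $U$ this is immediate, but each of
the other terms has a method of its own. The bound on $X$ starts from
the theorem of Klaus and Scharf and uses the weak Young inequality. The
bound on $P_4$ uses the Kato-Seiler-Simon inequality in the trace ideal
$\mathfrak{S}_5$. The hardest term is $P_3$, which diverges
logarithmically by power counting. It is expanded in free eigenspinors,
the energy integral is evaluated by residues according to the signs of
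four energies, and the resulting spinor products are estimated case by
case. Sobolev's inequality then turns these estimates into form bounds.

Later Hainzl \cite{Hainzl} computed the total induced charge. He showed
that the operator defining $P_4$ is of trace class, and he treated the
third order again by eigenspinors. Hainzl, Lewin, and S\'er\'e
\cite{HLS} and Gravejat, Lewin, and S\'er\'e \cite{GLS} estimated all
orders of the resolvent expansion in the self-consistent problem with a
cut-off, the latter authors also removing the cut-off order by order.
Gravejat et al.\ \cite{GHLS} treated the Pauli-Villars regularized
vacuum. These works admit much rougher nuclear densities than
\cite{HS}, and we do not aim at that generality.

The present paper derives the theorem of \cite{HS} from two
observations. The first is that a power of the free resolvent is a
derivative with respect to the energy, so that its energy integral
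vanishes. By the mean value theorem this gains one power of the
momentum in every order, which is what $X$ needs in first order and
$P_3$ in third order. The second is that the non-perturbative parts of
both $X$ and $P_4$ are controlled, through the Schwarz inequality, by
one explicit Hilbert-Schmidt kernel. Eigenspinors, residues, the
Kato-Seiler-Simon inequality, and the weak Young and Sobolev
inequalities are not needed, and the Hilbert-Schmidt property of $\Qv$
is proved on the way. The conclusion is also stronger, since the four
terms turn out to be bounded.

The model and the resolvent expansion are those of \cite{HS}. The first
observation is a static version of an old idea from physics: a loop is
compared with its value at zero external momenta (Dyson \cite{Dyson}),
and this value vanishes because a constant potential has no effect (see
also Karplus and Neuman \cite{KN}).

\section{Model\label{s2}}

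We work in $\gH=L^2(\rz^3;\cz^4)$ with the Dirac operators
\[
  D^0=-i\alp\cdot\nabla+\beta,\qquad \dv=D^0-\alpha\varphi,\qquad
  \varphi=n*|\cdot|^{-1}.
\]
Throughout, $\alpha>0$ and $n$ is a real Schwartz function whose
(unitary) Fourier transform $\hat n$ has compact support. Integral
kernels are $4\times4$ matrices, written $T(\bx,\by)$ in configuration
space and $\hat T(\bp,\bq)$ in momentum space, and the modulus of a
matrix is its Hilbert-Schmidt norm. The letter $\rc$ denotes constants
which may depend on $\alpha$ and $n$.

We have
\begin{equation}
  \label{eq:v}
  \varphi(\bx)=\int d\bk\,v(\bk)e^{i\bk\cdot\bx},\qquad
  v(\bk):=(2\pi)^{-3/2}\hat\varphi(\bk)=\sqrt{2/\pi}\;\hat n(\bk)/\bk^2,
\end{equation}
so that multiplication by $\varphi$ has the momentum kernel
$v(\bp-\bq)$. The function $v$ has compact support and is bounded by
$\rc/\bk^2$. Hence $v\in L^1\cap L^{4/3}$ and, using the Young and
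Hausdorff-Young inequalities,
\begin{equation}
  \label{eq:Lp}
  |\bk|\,v\in L^1\cap L^2,\qquad |v|*|v|\in L^1\cap L^2,\qquad
  \varphi\in L^4\cap L^\infty.
\end{equation}
Since $\varphi$ is bounded and vanishes at infinity, $\dv$ is
self-adjoint on $H^1=H^1(\rz^3;\cz^4)$, and its spectrum in $(-1,1)$ is
discrete by Weyl's theorem.

The remaining hypotheses of \cite{HS} enter only through the following
standard fact.

\begin{lemma}
  \label{l:gap}
  Let $n$ be non-negative and spherically symmetric, $Z=\int n$, and
  $\alpha Z\in[0,1)$. Then $\dv$ has a bounded inverse.
\end{lemma}
\begin{proof}
  Otherwise zero is an eigenvalue. Separation of variables (Thaller
  \cite{Thaller}, Section 4.6) then gives an integer $\kappa\neq0$ and
  real functions $f,g\in L^2(0,\infty)$, not both zero, with
  \[
    f'=-\frac\kappa r f+(1+\alpha\varphi)g,\qquad
    g'=\frac\kappa r g+(1-\alpha\varphi)f.
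  \]
  The eigenfunction lies in $H^1$, so $f/r,g/r\in L^2$ by Hardy's
  inequality. Thus $f,g\in H^1(0,\infty)$, and both vanish at $0$ and
  at $\infty$. We integrate the identity
  $ff'-gg'=2\alpha\varphi fg-\kappa(f^2+g^2)/r$ and use Newton's bound
  $0\leq\varphi\leq Z/r$ to get
  \[
    |\kappa|\int_0^\infty dr\,\frac{f^2+g^2}r
    \leq\alpha Z\int_0^\infty dr\,\frac{f^2+g^2}r.
  \]
  This is impossible, since $\alpha Z<1\leq|\kappa|$.
\end{proof}

Assume from now on that $\dv$ has a bounded inverse. (We remove this
assumption at the end of Section \ref{s4}.) Then
$R_\eta:=(D^0+i\eta)^{-1}$ and $\Rv:=(\dv+i\eta)^{-1}$ satisfy
\begin{equation}
  \label{eq:res}
  \|R_\eta\|+\|\Rv\|\leq\rc/\mu,\qquad\mu:=\sqrt{1+\eta^2},\qquad\eta\in\rz.
\end{equation}
Let $\Pvp$ be the spectral projection of $\dv$ for $[0,\infty)$. Since
$\int_{-L}^Ld\eta\,\Rv=2\arctan(L/\dv)$ tends strongly to $\pi\sgn\dv$
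as $L\to\infty$, we have
\begin{equation}
  \label{eq:Q}
  \Qv:=\Pvp-P_+^0=\frac1{2\pi}\dK(\Rv-R_\eta).
\end{equation}
The terms of its resolvent expansion which we need are
\begin{align}
  \label{eq:Qj}
  Q_j&:=\frac1{2\pi}\dK R_\eta(\varphi R_\eta)^j,\qquad j=1,3,\\
  \label{eq:Q4}
  Q_4&:=\frac1{2\pi}\dK(R_\eta\varphi)^2\Rv(\varphi R_\eta)^2.
\end{align}
These integrals converge in operator norm by \eqref{eq:res}. The four
corrections of \cite{HS} are given by
\begin{align}
  \label{eq:U}
  \hat U(\bk)&:=\frac{\hat\varphi(\bk)}{2\pi}\int_0^1dt\,(1-t^2)
  \log[1+\bk^2(1-t^2)/4],\\
  \label{eq:X}
  \alpha X(\bx,\by)&:=\Qv(\bx,\by)/|\bx-\by|,\\
  \label{eq:P3}
  P_3&:=\rho_3*|\cdot|^{-1},\quad
  \rho_3(\bx):=\int\frac{d\bp\,d\bq}{(2\pi)^3}\,
  e^{i(\bp-\bq)\cdot\bx}\Tr\hat Q_3(\bp,\bq),\\
  \label{eq:P4}
  (\psi,P_4\psi)&:=\tr(\chi Q_4),\quad
  \chi:=|\psi|^2*|\cdot|^{-1},\quad\psi\in H^1.
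\end{align}
(The formula for $\hat Q_3$ in \cite{HS} has $\hat\varphi$ in place of
$v$, which only multiplies $P_3$ by a constant.)

\begin{theorem}
  \label{t:main}
  Assume that $\dv$ has a bounded inverse, as is the case under the
  hypotheses of Lemma \ref{l:gap}. Then \eqref{eq:U}--\eqref{eq:P4}
  define bounded operators $U$, $X$, $P_3$, and $P_4$ on $\gH$. In
  particular, their quadratic forms on $\Pvp(H^1)\subset H^1$ have form
  bound zero relative to $(\psi,|D^0|\psi)$.
\end{theorem}

This contains Theorem 1 of \cite{HS}. Self-adjointness follows at once,
and we also obtain the operator domain.

\begin{corollary}
  The operator
  \[
    D_{\mathrm{ren}}:=\dv-\alpha^2U+\alpha^2X-\alpha^4P_3-\alpha^5P_4
  \]
  is self-adjoint on $H^1$. The operator $D_+:=\Pvp D_{\mathrm{ren}}$
  with domain $\Pvp(H^1)$ is self-adjoint in $\Pvp\gH$, is bounded from
  below, and has the form domain $\Pvp(H^{1/2})$.
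\end{corollary}
\begin{proof}
  The corrections are symmetric, because the multiplier in \eqref{eq:U}
  is real and even, and because $\Qv$, $Q_3$, and $Q_4$ are
  self-adjoint (substitute $\eta\to-\eta$). Thus $D_{\mathrm{ren}}$ and
  $D_+$ are bounded symmetric perturbations of $\dv$ and of its
  non-negative restriction to $\Pvp\gH$. Such perturbations change
  neither the domain nor the form domain, and $|\dv|^{1/2}$ has the
  domain $H^{1/2}$ by interpolation.
\end{proof}

\section{Two Estimates on the Polarized Vacuum\label{s3}}

In momentum space $R_\eta$ is multiplication by
$R_\eta(\bp)=(\alp\cdot\bp+\beta+i\eta)^{-1}$. Put
\[
  E(\bp):=\sqrt{1+\bp^2},\qquad\omega(\bp):=\sqrt{1+\eta^2+\bp^2}.
\]
The matrix $\omega(\bp)R_\eta(\bp)$ is unitary, and
$\omega(\bp)\leq\omega(\bp-\bk)+|\bk|\leq(1+|\bk|)\,\omega(\bp-\bk)$.
Therefore
\begin{equation}
  \label{eq:shift}
  |R_\eta(\bp-\bk)|\leq2(1+|\bk|)/\omega(\bp).
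\end{equation}

\subsection{The Cancellation at Zero Momentum Transfer}

For $j\geq1$ and $k=(\bk_1,\dots,\bk_j)\in\rz^{3j}$ let
\[
  F_j(\bp,k):=\frac1{2\pi}\dK R_\eta(\bp)R_\eta(\bp-\bk_1)\cdots
  R_\eta(\bp-\bk_1-\dots-\bk_j).
\]
Power counting gives $F_j=O(E(\bp)^{-j})$. The decay is in fact faster.

\begin{lemma}
  \label{l:loop}
  The function $F_j$ is smooth in $k$. For $k$ in any fixed ball, all
  $\bp$, and every multi-index $\gamma$,
  \[
    |F_j(\bp,k)|\leq\rc\,|k|\,E(\bp)^{-j-1},\qquad
    |\partial_k^\gamma F_j(\bp,k)|\leq\rc_\gamma E(\bp)^{-j-1},
  \]
  with constants depending on $j$ and on the ball.
\end{lemma}
\begin{proof}
  Since $\partial_{p_l}R_\eta(\bp)=-R_\eta(\bp)\alpha_lR_\eta(\bp)$,
  each derivative in $k$ adds a resolvent to the $j+1$ already present.
  By \eqref{eq:shift}, a derivative of the integrand with $\gamma\neq0$
  is therefore at most $\rc_\gamma\omega(\bp)^{-j-2}$. Integration over
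  $\eta$ gives the second bound for $\gamma\neq0$. Moreover
  $F_j(\bp,0)=0$, because
  \[
    R_\eta(\bp)^{j+1}=\frac ij\,\partial_\eta\big(R_\eta(\bp)^j\big).
  \]
  The first bound, and with it the case $\gamma=0$, follows from the
  mean value theorem.
\end{proof}

\subsection{A Bound on Hilbert-Schmidt Kernels}

For a Hilbert-Schmidt operator $T$ we set
\[
  s_T(\by):=\int d\bx\,|T(\bx,\by)|^2,\qquad
  \|T\|_*^2:=\|s_T\|_1+\|s_T\|_\infty.
\]
Thus $\|T\|_*$ is the norm of the $L^2$-valued function
$\by\mapsto T(\cdot,\by)$ in $L^2\cap L^\infty$. In a product $BT$, a
bounded operator $B$ acts on the four columns of $T(\cdot,\by)$, whence
\begin{equation}
  \label{eq:ideal}
  s_{BT}\leq\|B\|^2s_T.
\end{equation}

\begin{lemma}
  \label{l:kernel}
  Let $A_\eta:=(\varphi R_\eta)^2$. Then $\|A_\eta\|_*^2\leq\rc/\mu$
  and $\|\Qv\|_*<\infty$.
\end{lemma}
\begin{proof}
  We first note that
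  \begin{equation}
    \label{eq:test}
    |\hat T(\bp,\bq)|\leq a(\bp)b(\bp-\bq)\quad\text{implies}\quad
    \|T\|_*^2\leq\|a\|_2^2\,\big(\|b\|_2^2+\|b\|_1^2\big).
  \end{equation}
  Both parts follow from Plancherel's theorem: we have
  $\|s_T\|_1=\int d\bp\,d\bq\,|\hat T(\bp,\bq)|^2$, and
  $T(\cdot,\by)$ has the Fourier transform
  $(2\pi)^{-3/2}\int d\bq\,\hat T(\bp,\bq)e^{-i\bq\cdot\by}$, whose
  modulus is at most $a(\bp)\|b\|_1$.

  Since $v$ has compact support, \eqref{eq:shift} and Lemma
  \ref{l:loop} give
  \begin{align*}
    |\hat A_\eta(\bp,\bq)|
    &=\Big|\int d\bk\,v(\bk)R_\eta(\bp-\bk)\,v(\bp-\bk-\bq)R_\eta(\bq)\Big|\\
    &\leq\rc\,\omega(\bp)^{-2}\,(|v|*|v|)(\bp-\bq),\\
    |\hat Q_1(\bp,\bq)|
    &=|v(\bp-\bq)F_1(\bp,\bp-\bq)|
    \leq\rc\,E(\bp)^{-2}\,|\bp-\bq|\,|v(\bp-\bq)|.
  \end{align*}
  Now $\int d\bp\,\omega(\bp)^{-4}=\pi^2/\mu$ and $E^{-2}\in L^2$. Hence
  \eqref{eq:test} and \eqref{eq:Lp} yield $\|A_\eta\|_*^2\leq\rc/\mu$
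  and $\|Q_1\|_*<\infty$.

  Finally, we insert $\Rv=R_\eta+\alpha\Rv\varphi R_\eta$ twice into
  \eqref{eq:Q} and obtain
  \begin{equation}
    \label{eq:QA}
    \Qv=\alpha Q_1+\frac{\alpha^2}{2\pi}\dK\Rv A_\eta.
  \end{equation}
  By \eqref{eq:res} and \eqref{eq:ideal} we have
  $\|\Rv A_\eta\|_*\leq\rc\mu^{-3/2}$. This is integrable in $\eta$, so
  $\|\Qv\|_*<\infty$ by Minkowski's inequality.
\end{proof}

\section{Proof of the Boundedness of the Vacuum Corrections\label{s4}}

We prove Theorem \ref{t:main} term by term. Both $|\cdot|^{-1}$ and
$|\cdot|^{-2}$ are in $L^1$ inside the unit ball and in $L^4$ outside.
So, by H\"older's inequality,
\begin{equation}
  \label{eq:coulomb}
  \rho\in L^{4/3}\cap L^\infty\quad\text{implies}\quad
  |\rho|*|\cdot|^{-1},\ |\rho|*|\cdot|^{-2}\in L^\infty.
\end{equation}
This applies in particular to $\rho\in L^1\cap L^\infty$.

\medskip
$\mathbf{X}$: By Lemma \ref{l:kernel}, $s:=s_{\Qv}\in L^1\cap L^\infty$.
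For $\psi_1,\psi_2\in\gH$ the Schwarz inequality, first in $\bx$ and
then in $\by$, gives
\begin{align*}
  \int d\bx\,d\by\,
  \frac{|\psi_1(\bx)|\,|\Qv(\bx,\by)|\,|\psi_2(\by)|}{|\bx-\by|}
  &\leq\int d\by\,|\psi_2(\by)|
  \Big(s(\by)\int d\bx\,\frac{|\psi_1(\bx)|^2}{|\bx-\by|^2}\Big)^{1/2}\\
  &\leq\big\|s*|\cdot|^{-2}\big\|_\infty^{1/2}\,\|\psi_1\|_2\|\psi_2\|_2.
\end{align*}
Thus $X$ is bounded by \eqref{eq:coulomb}.

\medskip
$\mathbf{U}$: The integral in \eqref{eq:U} is continuous in $\bk$, and
$\hat\varphi$ is integrable with compact support. Thus $\hat U\in L^1$,
and $U$ is bounded.

\medskip
$\mathbf{P}_4$: The function $\chi$ in \eqref{eq:P4} is bounded, by
Hardy's inequality. For Hilbert-Schmidt operators $S$ and $T$ we have
\[
  \tr(\chi S^*T)=\int d\by\,\chi(\by)\rho_{S,T}(\by),\qquad
  \rho_{S,T}(\by):=\int d\bx\,\Tr\big[S(\bx,\by)^*\,T(\bx,\by)\big],
\]
and $|\rho_{S,T}|\leq\sqrt{s_Ss_T}$ by the Schwarz inequality. Hence
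$\|\rho_{S,T}\|_1$, $\|\rho_{S,T}\|_\infty$, and the trace norm of
$S^*T$ are all at most $\|S\|_*\|T\|_*$.

The integrand of \eqref{eq:Q4} is $S^*T$ with $S=A_{-\eta}$ and
$T=\Rv A_\eta$. By Lemma \ref{l:kernel}, \eqref{eq:res}, and
\eqref{eq:ideal} we have $\|S\|_*\|T\|_*\leq\rc\mu^{-2}$, which is
integrable in $\eta$. Therefore $Q_4$ is of trace class, the function
$\rho_4:=(2\pi)^{-1}\int d\eta\,\rho_{S,T}$ lies in $L^1\cap L^\infty$,
and
\[
  (\psi,P_4\psi)=\int d\by\,\chi(\by)\rho_4(\by)
  =\int d\bx\,|\psi(\bx)|^2\,(\rho_4*|\cdot|^{-1})(\bx).
\]
By \eqref{eq:coulomb}, $P_4$ is multiplication by a bounded function.

\medskip
$\mathbf{P}_3$: By \eqref{eq:Qj} and Fubini's theorem, for almost every
$(\bp,\bq)$,
\[
  \hat Q_3(\bp,\bq)=\int d\bk_1\,d\bk_2\,
  v(\bk_1)v(\bk_2)v(\bk_3)F_3(\bp,k),\qquad
  \bk_3=\bp-\bq-\bk_1-\bk_2.
\]
We insert this into \eqref{eq:P3} and use $\bk_3$ instead of $\bq$ as
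variable of integration:
\[
  \rho_3(\bx)=\int_{\rz^9}dk\,M(k)\prod_{l=1}^3v(\bk_l)e^{i\bk_l\cdot\bx},
  \qquad M(k):=\int\frac{d\bp}{(2\pi)^3}\,\Tr F_3(\bp,k).
\]
Since $E^{-4}$ and $v$ are integrable, Lemma \ref{l:loop} shows that
these integrals converge absolutely and that $M$ is smooth. On the
compact set $(\supp v)^3$ the function $M$ thus agrees with a function
in $C_0^\infty(\rz^9)$. On this set we can therefore write
$M(k)=\int_{\rz^9}dy\,m(y)e^{-ik\cdot y}$ with a Schwartz function $m$
of $y=(\by_1,\by_2,\by_3)$. By \eqref{eq:v},
\[
  \rho_3(\bx)=\int_{\rz^9}dy\,m(y)\,
  \varphi(\bx-\by_1)\,\varphi(\bx-\by_2)\,\varphi(\bx-\by_3).
\]
The inequalities of Minkowski and H\"older now give
\[
  \|\rho_3\|_{4/3}\leq\|m\|_1\|\varphi\|_4^3,\qquad
  \|\rho_3\|_\infty\leq\|m\|_1\|\varphi\|_\infty^3.
\]
By \eqref{eq:Lp} and \eqref{eq:coulomb}, $P_3$ is bounded. This proves
Theorem \ref{t:main}.\qed

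\medskip
We close by removing the assumption that $\dv$ is invertible. If it
fails, zero is an isolated eigenvalue. Let $\Pi$ be its
eigenprojection. We read \eqref{eq:Q}, \eqref{eq:Q4}, and \eqref{eq:QA}
as principal values at $\eta=0$, and $\Pi/2$ has to be added to the
right sides of \eqref{eq:Q} and \eqref{eq:QA}. From $\Pi\dv=0$ we get
$\Pi=\alpha\Pi\varphi R_0=\alpha^2\Pi A_0$, so $\|\Pi\|_*<\infty$. The
bound \eqref{eq:res} still holds for $|\eta|\geq1$, and it holds for all
$\eta\neq0$ with $\Rv-\Pi/(i\eta)$ in place of $\Rv$. Only the pole on
$|\eta|<1$ remains. Pairing $\eta$ with $-\eta$, we find that it
contributes to the integrands of \eqref{eq:QA} and \eqref{eq:Q4} the
terms
\[
  \Pi B_\eta\quad\text{and}\quad
  A_{-\eta}^*\Pi B_\eta+B_\eta^*\Pi A_{-\eta},\qquad
  B_\eta:=\frac{A_\eta-A_{-\eta}}{i\eta},\qquad 0<\eta<1.
\]
Since $\partial_\eta R_\eta(\bp)=-iR_\eta(\bp)^2$, we have
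$|\hat B_\eta(\bp,\bq)|\leq\rc\,E(\bp)^{-3}(|v|*|v|)(\bp-\bq)$, and so
$\|B_\eta\|_*\leq\rc$ by \eqref{eq:test}. The estimates for $X$ and
$P_4$ therefore cover these terms as well. With this reading, Theorem
\ref{t:main} holds for every $\alpha>0$ and every real Schwartz function
$n$ with compactly supported Fourier transform.

\end{document}
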